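\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}

\title[A parity proof for discretized rotation]{A parity proof that discretized rotation has infinitely many periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akiyama and Peth\H{o} showed that the map
$$
(x,y)\mapsto (y,-\lfloor x+\lambda y\rfloor)
$$
of $\Z^2$ has infinitely many periodic orbits whenever $-2<\lambda<2$. We give a one-page proof by a parity argument, which also yields an explicit lower bound for their number.
\end{abstract}

\maketitle

\section{Introduction}

Rounding the values of a map to a lattice can turn a transparent dynamical system into a difficult one. The planar rotation is a standard example. Its discretization arises in the study of round-off errors \cite{V,LHV} and in the theory of shift radix systems \cite{ABPS1,KT}, and both subjects lead to the following problem.

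\begin{conj}\label{Conj}
Let $-2<\lambda<2$. An integer sequence $(a_n)_{n\in\Z}$ is periodic if it satisfies
\begin{equation}\label{Rec}
0\le a_{n+2}+\lambda a_{n+1}+a_n<1\qquad(n\in\Z).
\end{equation}
\end{conj}

The passage from $(a_n,a_{n+1})$ to $(a_{n+1},a_{n+2})$ is the bijection
$$
F(x,y)=(y,-\lfloor x+\lambda y\rfloor)
$$
of $\Z^2$. Without the floor, $F$ would be a linear map conjugate to a rotation, preserving the positive definite form
$$
q(x,y)=x^2+\lambda xy+y^2 .
$$

Conjecture \ref{Conj} is trivial for $\lambda=0,\pm1$. It has been proved for the quadratic values $(\pm1\pm\sqrt5)/2$, $\pm\sqrt2$, $\pm\sqrt3$, where $F$ embeds in a piecewise isometry of a two-dimensional torus; see \cite{LHV,KLV,ABPS1,ABPS2}. The limit $\lambda\to0$ is analysed in \cite{RBV}. A proof of the whole conjecture is claimed in \cite{C}. We have not verified that claim and do not use it, and later work \cite{AP,HP} treats the conjecture as open.

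For arbitrary $\lambda\in(-2,2)$, Akiyama and Peth\H{o} \cite{AP} proved that $F$ has infinitely many periodic orbits. The orbits they find are \emph{symmetric} (see \S\ref{Set}), and their number grows at least linearly with the radius. The aim of this note is a short proof of their theorem, in the following explicit form.

\begin{thm}\label{Main}
Let $\lambda\in(-2,2)$. For every integer $M\ge0$, the ellipse $q(x,y)\le(2+\lambda)M^2$ contains at least $M+1$ entire symmetric periodic orbits of $F$. In particular, $F$ has infinitely many periodic orbits.
\end{thm}

We keep the basic idea of \cite{AP}, which is to compare the number of starting points of symmetric orbits in an ellipse with the number of ways to leave it. The use of two involutions to find symmetric orbits is older, and is due to Birkhoff \cite{B} and DeVogelaere \cite{DV}.

The proof in \cite{AP}, the only earlier one known to us apart from the claim above, rests on three asymptotic counts. There is one for each of two kinds of starting point, with rational and irrational $\lambda$ distinguished for the second kind. The third concerns a trap region around the ellipse, and has to be sharpened by a geometric study of the overlap of this region with its mirror image. Here no asymptotic count is needed: by parity, the ways to leave cancel against the starting points of the second kind. The parity comes from the symmetry $(x,y)\mapsto(-x,-y)$. This symmetry is used in \cite[\S3.2]{AP} to count the starting points of the second kind, and our observation is that it controls the ways to leave at the same time.

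The proof of Theorem \ref{Main} occupies \S\S\ref{Set}--\ref{Pf} and quotes no other result. In \S\ref{Gen} we also treat the shifted inequalities considered in \cite[\S6]{AP}. There an elementary average over the radius replaces Vinogradov's lattice point estimate and uniform distribution.

\section{Setting and strategy}\label{Set}

We have $F=\phi\psi$, where
$$
\phi(x,y)=(y,x),\qquad \psi(x,y)=(-x-\lfloor\lambda y\rfloor,\,y)
$$
are involutions of $\Z^2$. An orbit $\{F^np: n\in\Z\}$ is \emph{symmetric} if $\phi$ maps it to itself. For the sequence (\ref{Rec}) this means that $a_{b-n}=a_n$ for some $b$ and all $n$.

Let $S\subset\Z^2$ be a finite set with $\phi(S)=S$. Call $p\in S$ an \emph{exit} if $\psi p\notin S$, and put
\begin{align*}
d&=\#\{p\in S:\phi p=p\},\\
f&=\#\{p\in S:\psi p=p\},\\
e&=\#\{p\in S:\psi p\notin S\}.
\end{align*}
We show that $S$ contains at least $(d+f-e)/2$ symmetric periodic orbits, and that $e\le f$ when $S$ is cut out by an ellipse $q\le N$. Thus only $d$, the number of points of $S$ on the diagonal, has to be computed.

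\section{Lower bound of periodic orbits}

The following lemma holds for any two involutions $\phi,\psi$, with $F=\phi\psi$. For $e=0$ it is the familiar count of symmetric cycles of a reversible permutation; see for instance \cite{RV}.

\begin{lem}\label{Paths}
The set $S$ contains at least $(d+f-e)/2$ symmetric periodic orbits.
\end{lem}

\begin{proof}
Join two distinct points of $S$ by a $\phi$-edge if $\phi$ exchanges them, and by a $\psi$-edge if $\psi$ does. Each point has at most one edge of each kind, so the components of this graph are cycles and paths, an isolated point being a path. There are $d$ points that lack their $\phi$-edge and $f+e$ that lack their $\psi$-edge. A cycle lacks no edge and a path lacks exactly two. Hence there are $(d+f+e)/2$ paths, and at least $(d+f-e)/2$ of them contain no exit.

A path without exit is a finite orbit of the group generated by $\phi$ and $\psi$, and its end point $p$ is fixed by $\phi$ or by $\psi$. So $\phi p=p$ or $\phi p=Fp$. Since every element of the group has the form $F^n$ or $F^n\phi$, the path is the $F$-orbit of $p$. It is finite and $\phi$-invariant, as required.
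\end{proof}

\section{Lattice points leaving the ellipse}

\begin{lem}\label{Parity}
If $S=\{p\in\Z^2:q(p)\le N\}$, then $e\le f$.
\end{lem}

\begin{proof}
The involution $\psi$ preserves $y$, so we work with the rows of $S$. Since
\begin{equation}\label{Square}
q(x,y)=(x+\lambda y/2)^2+(1-\lambda^2/4)\,y^2,
\end{equation}
a nonempty row at height $y$ consists of the integers $x=a,\dots,b$ of a real interval $[u,v]$ with $u+v=-\lambda y$. Both $a-u$ and $v-b$ lie in $[0,1)$, so their difference
$$
\delta=a+b+\lambda y
$$
lies in $(-1,1)$. On this row $\psi$ acts by $x\mapsto a+b-x-\lfloor\delta\rfloor$. Therefore the row has no exit if $\delta\ge0$, and has the single exit $x=a$ if $\delta<0$.

As $S=-S$, the row at height $-y$ consists of $-b,\dots,-a$, and has $-\delta$ in place of $\delta$. So the row at height $0$ has no exit, and for $y>0$ the two rows at heights $\pm y$ have at most one exit between them. These two rows together have an even number of points, and $\psi$ matches in pairs those that are neither exits nor fixed. Hence if they contain an exit, they also contain a fixed point of $\psi$. Summing over $y>0$ gives $e\le f$.
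\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Pf}

Let $S=\{p\in\Z^2:q(p)\le(2+\lambda)M^2\}$. This set is finite and $\phi$-invariant. From $q(x,x)=(2+\lambda)x^2$ we get $d=2M+1$. By Lemmas \ref{Paths} and \ref{Parity}, the number of symmetric periodic orbits in $S$ is at least $d/2$, and hence at least $M+1$. \qed

\begin{rem}
The bound can be attained. For $\lambda=1/2$ and $M=1$ we have $S=\{-1,0,1\}^2$, $d=3$, $f=2$ and $e=1$. The three paths are the exit $(-1,-1)$, the fixed point $(0,0)$, and the remaining seven points. The last of these is the orbit of the sequence with period $1,1,-1,0,1,0,-1$.
\end{rem}

\section{Generalization}\label{Gen}

Fix $\eta\in\R$. Replacing the interval $[0,1)$ in (\ref{Rec}) by $[-\eta,1-\eta)$ leads to the map
$$
F_\eta(x,y)=(y,-\lfloor x+\lambda y+\eta\rfloor).
$$
Put
$$
\alpha=2-\lambda,\qquad \beta=1-\lambda^2/4,\qquad
\gamma=\sqrt\alpha+\alpha\lfloor1/\alpha\rfloor-1 .
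$$
Then $\gamma>0$. This is clear if $\alpha>1$, and otherwise $\alpha\lfloor1/\alpha\rfloor>1-\alpha\ge1-\sqrt\alpha$. Implied constants below depend only on $\lambda$ and $\eta$.

\begin{thm}\label{Main2}
Let $\lambda\in(-2,2)$ and $\eta\in\R$. The ellipse $q(x,y)\le\beta R^2$ contains at least $\gamma R/3-O(1)$ symmetric periodic orbits of $F_\eta$. In particular, $F_\eta$ has infinitely many periodic orbits.
\end{thm}

In the coordinates of \cite{AP} this ellipse is the ball $B(R)$. So we recover Theorem 2 and Corollary 3 of that paper, with a growth constant independent of $\eta$.

We have $F_\eta=\phi\psi$, where from now on $\psi(x,y)=(-x-\lfloor\lambda y+\eta\rfloor,y)$. Lemma \ref{Paths} still applies, but opposite rows no longer match. We show instead that, on average over the radius, at most half of the rows have an exit. For $s\ge0$ let
$$
S(s)=\{(x,y)\in\Z^2:q(x-\kappa,y-\kappa)\le\beta s^2\},
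\qquad \kappa=\frac{1/2-\eta}{2+\lambda}.
$$
This set is $\phi$-invariant, and we write $d(s),f(s),e(s)$ for its three counts. By (\ref{Square}), its row at height $y$, for $|y-\kappa|\le s$, is given by $|x-m_y|\le r_y(s)$, where
$$
m_y=\frac{1/2-\eta-\lambda y}{2},\qquad
r_y(s)=\sqrt{\beta\bigl(s^2-(y-\kappa)^2\bigr)} .
$$
Let $\langle\cdot\rangle$ denote the fractional part. In the coordinate $t=x-m_y$, the involution $\psi$ acts at height $y$ by
\begin{equation}\label{Refl}
t\mapsto\varepsilon_y-t,\qquad
\varepsilon_y=\langle\lambda y+\eta\rangle-\tfrac12\in[-\tfrac12,\tfrac12).
\end{equation}

\begin{lem}\label{Fixed}
We have $d(s)+f(s)\ge(1+\gamma)s-O(1)$.
\end{lem}

\begin{proof}
The point $(x,x)$ lies in $S(s)$ exactly when $|x-\kappa|\le s\sqrt\alpha/2$. Thus $d(s)\ge s\sqrt\alpha-1$.

There is a fixed point of $\psi$ at height $y$ when $\lfloor\lambda y+\eta\rfloor$ is even, that is, when $\eta-\alpha y$ lies in an interval $[2j,2j+1)$ with $j\in\Z$. By (\ref{Refl}) this point has $|t|\le1/4$, so it belongs to $S(s)$ if $|y-\kappa|\le s-1/(4\sqrt\beta)$. This last condition says that $\eta-\alpha y$ lies in a certain interval of length $2\alpha s-O(1)$. That interval contains $\alpha s-O(1)$ of the intervals $[2j,2j+1)$, and each of these contains at least $\lfloor1/\alpha\rfloor$ points of $\eta-\alpha\Z$. Hence $f(s)\ge\alpha\lfloor1/\alpha\rfloor s-O(1)$.
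\end{proof}

\begin{lem}\label{Mean}
For $R\ge1$ we have $\int_0^R e(s)\,2s\,ds\le\frac23R^3+O(R^2)$.
\end{lem}

\begin{proof}
Fix $y$ with $|y-\kappa|\le R$ and write $r=r_y(s)$. By (\ref{Refl}), an exit at height $y$ satisfies $|t|\le r<|t-\varepsilon_y|$. This forces
$$
0\le r-\sigma(x-m_y)<\tfrac12,
$$
where $\sigma=1$ if $\varepsilon_y<0$ and $\sigma=-1$ otherwise. So the row has at most one exit, and for $s\le R$ it has none unless $r$ belongs to
$$
A=\{r\in[0,r_y(R)]:\langle r+\sigma m_y\rangle<\tfrac12\}.
$$
The sets $A$ and $A+\frac12$ are disjoint subsets of $[0,r_y(R)+\frac12]$, and the integral of $2r$ over the first is at most that over the second. Therefore
$$
\int_A2r\,dr\le\tfrac12\bigl(r_y(R)+\tfrac12\bigr)^2 .
$$
Using $2r\,dr=\beta\cdot2s\,ds$ and summing over $y$, we obtain
\begin{align*}
\int_0^Re(s)\,2s\,ds
&\le\sum_{|y-\kappa|\le R}\frac{(r_y(R)+\frac12)^2}{2\beta}\\
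&=\frac12\sum_{|y-\kappa|\le R}\bigl(R^2-(y-\kappa)^2\bigr)+O(R^2)
=\frac23R^3+O(R^2).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $P(s)$ be the number of symmetric periodic orbits of $F_\eta$ contained in $S(s)$. It is nondecreasing in $s$, so Lemmas \ref{Paths}, \ref{Fixed} and \ref{Mean} give
$$
2P(R)R^2\ge\int_0^R\bigl(d(s)+f(s)-e(s)\bigr)\,2s\,ds
\ge\frac23\gamma R^3-O(R^2).
$$
Thus $P(R)\ge\gamma R/3-O(1)$. Finally, $\sqrt{q/\beta}$ is a norm. If $c$ is the norm of $(\kappa,\kappa)$ and $R\ge c$, the ellipse $q\le\beta R^2$ contains $S(R-c)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPS1}
S.~Akiyama, H.~Brunotte, A.~Peth\H{o} and W.~Steiner,
\emph{Remarks on a conjecture on certain integer sequences},
Period. Math. Hungar. \textbf{52} (2006), 1--17.

\bibitem{ABPS2}
S.~Akiyama, H.~Brunotte, A.~Peth\H{o} and W.~Steiner,
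\emph{Periodicity of certain piecewise affine planar maps},
Tsukuba J. Math. \textbf{32} (2008), 197--251.

\bibitem{AP}
S.~Akiyama and A.~Peth\H{o},
\emph{Discretized rotation has infinitely many periodic orbits},
Nonlinearity \textbf{26} (2013), 871--880; arXiv:1206.3868.

\bibitem{B}
G.~D.~Birkhoff,
\emph{The restricted problem of three bodies},
Rend. Circ. Mat. Palermo \textbf{39} (1915), 265--334.

\bibitem{C}
D.~Clark,
\emph{Periodic solutions of arbitrary length in a simple integer iteration},
Adv. Difference Equ. (2006), Article ID 35847.

\bibitem{DV}
R.~DeVogelaere,
\emph{On the structure of symmetric periodic solutions of conservative systems, with applications},
Contributions to the Theory of Nonlinear Oscillations IV, Princeton Univ. Press, 1958, 53--84.

\bibitem{HP}
C.~Hannusch and A.~Peth\H{o},
\emph{Rotation on the digital plane}, arXiv:2109.01828.

\bibitem{KT}
P.~Kirschenhofer and J.~M.~Thuswaldner,
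\emph{Shift radix systems -- a survey}, arXiv:1312.0386.

\bibitem{KLV}
K.~L.~Kouptsov, J.~H.~Lowenstein and F.~Vivaldi,
\emph{Quadratic rational rotations of the torus and dual lattice maps},
Nonlinearity \textbf{15} (2002), 1795--1842.

\bibitem{LHV}
J.~H.~Lowenstein, S.~Hatjispyros and F.~Vivaldi,
\emph{Quasi-periodicity, global stability and scaling in a model of Hamiltonian round-off},
Chaos \textbf{7} (1997), 49--66.

\bibitem{RBV}
H.~Reeve-Black and F.~Vivaldi,
\emph{Near-integrable behaviour in a family of discretised rotations},
Nonlinearity \textbf{26} (2013); arXiv:1208.1132.

\bibitem{RV}
J.~A.~G.~Roberts and F.~Vivaldi,
\emph{A combinatorial model for reversible rational maps over finite fields},
Nonlinearity \textbf{22} (2009); arXiv:0905.4135.

\bibitem{V}
F.~Vivaldi,
\emph{Periodicity and transport from round-off errors},
Experiment. Math. \textbf{3} (1994), 303--315.

\end{thebibliography}

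\end{document}
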